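# Spectral-dimension transition in hierarchical scale-free networks with random shortcuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hierarchical scale-free networks are known to have spectral dimension $d_s=2$ when all their shortcuts are present, however small the shortcut weight $p$. We treat the disordered problem, in which each shortcut is present with probability $q$, and find that dilution produces a phase transition. On every $(u,v)$-flower with $u,v\ge2$ other than $(2,2)$, $d_s$ increases continuously and strictly with $q$, reaches 2 at a threshold $q^*>0$, and stays there. The threshold does not depend on $p$ and lies strictly below the percolation threshold of the shortcuts. The return-to-origin probability is of order $t^{-d_s/2}$ below $q^*$, $t^{-1}\ln t$ at $q^*$, and $t^{-1}$ above it. On the $(2,2)$-flower it is of order $1/(t\ln t)$ for every $q>0$. The derivation renormalizes the full distribution of the resistance and involves no approximation.

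## I. INTRODUCTION

The spectral dimension $d_s$ governs the return-to-origin (RTO) probability $P_o(t)$ of a random walk and the low-lying spectrum of the Laplacian. Its response to long-range links can be studied exactly on the hierarchical networks known as $(u,v)$-flowers [1–3]. Without shortcuts, $d_s=2\ln(u+v)/\ln(uv)$ [3]. Hwang, Yun, Lee, Kahng and Kim [4] gave every shortcut a weight $p$. From the linearized renormalization group (RG) flow of the Gaussian model they found $d_s=2$ for all $p>0$, with a logarithmic correction when $u=v=2$.

In the network of Hinczewski and Berker [2], however, shortcuts are *occupied at random*. Reference [4] notes that this is a different model and does not solve it. Its percolation properties are known [5,6], but to our knowledge its spectral dimension is not. Later work on random walks covers hubs [7], deterministic substitution graphs, and critical percolation clusters on hierarchical lattices [8,9]. Galis, Gurel-Gurevich and Peled [10] give criteria for the resistance of random hierarchical networks to vanish or diverge. The closest analogue of our problem is critical long-range percolation on the line. There $d_s=2/(1+\delta)$, where the resistance exponent $\delta$ is positive at every density of long links, so $d_s$ never reaches 2 [11].

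Here each shortcut has weight $p>0$ and is present with probability $q$, so that Ref. [4] corresponds to $q=0$ and $q=1$. We prove that for $(u,v)\neq(2,2)$ there is a threshold $q^*$ such that, for large even $t$,

$$
P_o(t)\asymp\begin{cases}
t^{-d_s(q)/2} & \text{(I)}\quad 0\le q<q^*,\\
t^{-1}\ln t & \text{(II)}\quad q=q^*,\\
t^{-1} & \text{(III)}\quad q^*<q\le1.
\end{cases}\tag{1}
$$

The sign $\asymp$ means that the ratio of the two sides lies between positive constants. Neither $q^*$ nor $d_s(q)$ depends on $p$. The function $d_s(q)$ is continuous and strictly increasing on $[0,q^*]$, and $2-d_s(q)\asymp q^*-q$ as $q\uparrow q^*$. Moreover $0<q^*<q_c$, where $q_c$ is the percolation threshold of the shortcuts. In the remaining case (IV), $u=v=2$ and $q>0$, we prove $P_o(t)\asymp1/(t\ln t)$. Replacing the random shortcuts by their mean weight $pq$ therefore gives the wrong exponent for all $0<q<q^*$.

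Section II defines the network and relates its spectrum to the relaxation times of its subunits. Section III analyzes the RG flow and obtains the density of states. Section IV derives the RTO probability, and Sec. V discusses the results. The longer estimates are proved in the appendices.

## II. MODEL AND FORMALISM

Fix integers $u,v\ge2$ and put $b=u+v$. The network $G_0$ is one link of weight 1, whose ends are called poles. To build $G_{n+1}$, take $b$ independent copies of $G_n$. Join $u$ of them pole to pole in one chain and the other $v$ in a second chain. Place the two chains in parallel between two new poles. Finally, draw $\xi\in\{0,1\}$ with $\mathbb P(\xi=1)=q$, and join the new poles by a shortcut of weight $p$ if $\xi=1$.

The network $G_n$ has $N_n=[(b-2)b^n+b]/(b-1)$ nodes. It contains $b^j$ copies of $G_{n-j}$, which we call the *cells* $c$ of depth $|c|=j$. The $b$ cells from which $c$ is assembled are its *children*, and $\xi_c$ is its shortcut variable. Throughout, $C$ denotes a positive constant that may depend on $u,v,p,q$ and may change from line to line.

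The walker crosses links with probabilities proportional to their weights $W_{\ell\ell'}$. As in Ref. [4], the Laplacian is $L_{\ell\ell'}=\delta_{\ell\ell'}-W_{\ell\ell'}/k_{\ell'}$, with $k_\ell=\sum_{\ell'}W_{\ell\ell'}$. Its eigenvalues lie in $[0,2]$. They are the eigenvalues of the form $\mathcal E$ relative to the form $\mathcal M$, where

$$
\mathcal E(f)=\sum_{(\ell\ell')}W_{\ell\ell'}(f_\ell-f_{\ell'})^2,\qquad
\mathcal M(f)=\sum_{(\ell\ell')}W_{\ell\ell'}(f_\ell^2+f_{\ell'}^2).\tag{2}
$$

Both sums run over links, and $2b^n\le\mathcal M(1)\le2(1+p)b^n$ on $G_n$.

We count eigenvalues by the bracketing method familiar from fractals [12]. Let $\nu_n(\mu)$ be the number of eigenvalues of $G_n$ that are at most $\mu$. Let $D_n(\mu)$ be the same number when $f$ is required to vanish at the poles. Functions that vanish at the poles of all cells of depth $n-m$ form a subspace of codimension $N_{n-m}$, on which both forms split over these cells. Eigenvalue interlacing gives

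$$
0\le \nu_n(\mu)-\sum_{|c|=n-m}D_m^{(c)}(\mu)\le N_{n-m}.\tag{3}
$$

For fixed $m$, the summands are bounded, independent and identically distributed. By Hoeffding's inequality and the Borel–Cantelli lemma, their average tends to $\mathbb ED_m(\mu)$ almost surely. Since $m$ is arbitrary, $\nu_n(\mu)/N_n$ converges almost surely to a nonrandom integrated density of states $\mathcal N(\mu)$, and

$$
0\le\mathcal N(\mu)-\frac{b-1}{b-2}\,b^{-m}\,\mathbb ED_m(\mu)\le b^{-m}.\tag{4}
$$

Define the relaxation time $\tau_m$ of $G_m$ as the maximum of $\mathcal M(f)/\mathcal E(f)$ over nonzero $f$ vanishing at the poles, with $\tau_0=0$. Then $D_m(\mu)\ge1$ exactly when $\tau_m\ge1/\mu$. Interlacing over the children of $G_m$ therefore gives

$$
D_m\le\sum_{|c|=1}D_{m-1}^{(c)}+(b-2)\,\mathbf 1\{\tau_m\ge1/\mu\}.
$$

Together with Eq. (4), this shows that for every $m$

$$
b^{-m}\,\mathbb P(\tau_m\ge1/\mu)\le\mathcal N(\mu)\le(b-1)\sum_{k\ge1}b^{-k}\,\mathbb P(\tau_k\ge1/\mu).\tag{5}
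$$

The RTO probability in the thermodynamic limit is, almost surely,

$$
P_o(t)=\lim_{n\to\infty}N_n^{-1}\,\mathrm{Tr}\,(1-L)^t=\int(1-\mu)^t\,d\mathcal N(\mu).\tag{6}
$$

The spectral dimension is defined by $\mathcal N(\mu)=\mu^{d_s/2+o(1)}$ as $\mu\to0$.

We also regard the weights as conductances and use the standard variational principles [13]. The effective resistance is the least dissipation of a unit flow (Thomson). The effective conductance is the least energy of a potential with unit drop (Dirichlet). In particular, the effective resistance is increasing and concave in the link resistances.

## III. RENORMALIZATION GROUP APPROACH TO THE RANDOM RESISTANCE

### A. Fixed points and RG flow

For a random variable $X\ge0$, let $S_u[X]$ and $S_v[X]$ be independent sums of $u$ and $v$ independent copies of $X$. The resistance $R_n$ between the poles of $G_n$ satisfies $R_0=1$ and, in distribution,

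$$
\frac1{R_{n+1}}=p\,\xi+\frac1{S_u[R_n]}+\frac1{S_v[R_n]}.\tag{7}
$$

When $R_n$ is large, an occupied shortcut acts as a short circuit, whatever its weight. This suggests studying the homogeneous transformation

$$
\Phi(X)=(1-\xi)\,H(S_u[X],S_v[X]),\qquad H(s,s')=\frac{ss'}{s+s'},\tag{8}
$$

with $H(0,0)=0$. The iterate $\bar R_n=\Phi^n(1)$ is the resistance of $G_n$ with perfectly conducting shortcuts. Write $a_n=\mathbb ER_n$ and $\bar a_n=\mathbb E\bar R_n$, so that $\bar a_n\le a_n$.

Using the optimal flow of the top $m$ levels in Thomson's principle gives $\bar a_{n+m}\le\bar a_n\bar a_m$ (see also Lemma 3.5 of Ref. [10]). Hence the limit

$$
\lambda(q)=\lim_{n\to\infty}\bar a_n^{1/n}=\inf_{n\ge1}\bar a_n^{1/n}\tag{9}
$$

exists. It is upper semicontinuous because each $\bar a_n$ is a polynomial in $q$. Its end values are $\lambda(0)=\lambda_0\equiv uv/(u+v)$ and $\lambda(1)=0$.

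To raise $q$ to $q'$, give each cell an extra shortcut with probability $\eta$, where $1-q'=(1-q)(1-\eta)$. Divert the old optimal flow into every new shortcut that it meets. A link of depth $n$ keeps its current with probability $(1-\eta)^n$ and otherwise loses it. Thus

$$
\lambda(q')\le\frac{1-q'}{1-q}\,\lambda(q)\qquad(q<q').\tag{10}
$$

The set where $\lambda\ge1$ is therefore a closed interval $[0,q^*]$, on which $\lambda$ decreases strictly. This defines $q^*$. For $u=v=2$ we have $\lambda_0=1$, so $q^*=0$.

The probability of a nonzero resistance obeys a closed recursion. If $\mathbb P(X>0)=y$ and $x=1-y$, then

$$
\mathbb P(\Phi(X)>0)=F(y)\equiv(1-q)(1-x^u)(1-x^v).\tag{11}
$$

This is the percolation map of Refs. [5,6]. Its iterate $F^n(1)$ is the probability that shortcuts alone do not connect the poles of $G_n$.

Let $J_u$ and $J_v$ be independent binomial variables with parameters $(u,y)$ and $(v,y)$, each conditioned to be positive. Then

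$$
\theta(y)\equiv\frac{yF'(y)}{F(y)}=\mathbb P(J_u=1)+\mathbb P(J_v=1),\qquad
\mathbb P(J_u=1)=\frac{ux^{u-1}}{1+x+\dots+x^{u-1}}.\tag{12}
$$

The function $\theta$ decreases strictly from 2 to 0 as $y$ runs from 0 to 1. So $F(y)/y$ has a single maximum, at the point $y_c$ where $\theta=1$. Define $q_c$ by $F(y_c)=y_c$; for $u=v=2$ this is the known value $5/32$.

For $q>q_c$ we have $F^n(1)\to0$, and the shortcuts percolate. For $q<q_c$ there is exactly one fixed point $y_+>y_c$. It is continuous in $q$, and $F^n(1)\downarrow y_+$.

The full transformation has a fixed point up to rescaling. Appendix A shows that whenever $\lambda=\lambda(q)>0$, there is a random variable $Y\ge0$ with

$$
\Phi(Y)\overset{d}{=}\lambda Y,\qquad\mathbb EY=1,\qquad\mathbb EY^2<\infty.\tag{13}
$$

Then $y=\mathbb P(Y>0)$ is a positive fixed point of $F$. Condition Eq. (13) on positivity and apply Jensen's inequality to the concave function $H$. This gives $\lambda\le H(\mathbb EJ_u,\mathbb EJ_v)$.

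Now $\mathbb EJ_u=u/(1+x+\dots+x^{u-1})$. The inequality between arithmetic and geometric means therefore gives $\mathbb P(J_u=1)\,\mathbb EJ_u<1$, and likewise for $v$. Consequently

$$
\frac1\lambda\ \ge\ \frac1{\mathbb EJ_u}+\frac1{\mathbb EJ_v}\ >\ \theta(y).\tag{14}
$$

If $\lambda\ge1$, Eq. (14) forces $\theta(y)<1$, that is, $y>y_c$. Hence **$q^*<q_c$**, and $y=y_+$ for all $q\le q^*$.

The eigenvalue $\lambda$ can be enclosed between finite sums. For $q<q_c$, let $U_0$ equal 1 with probability $y_+$ and 0 otherwise. Put

$$
U_m=\Phi^m(U_0),\qquad\alpha_m=\mathbb E[U_m\mid U_m>0],\qquad\gamma_m=\mathbb E[1/U_m\mid U_m>0].
$$

Appendix C proves that $\lambda\ge\gamma_m^{-1/m}$ for all $q<q_c$. It also proves that, for $q\le q^*$,

$$
C^{-1/m}\lambda\ \le\ \gamma_m^{-1/m}\ \le\ \lambda\ \le\ \alpha_m^{1/m}\ \le\ C^{1/m}\lambda.\tag{15}
$$

Each $\gamma_m$ is continuous on $[0,q_c)$. So $\lambda$ is lower semicontinuous, and hence continuous, at every $q\le q^*$, including from the right at $q^*$. It follows that $\lambda(q^*)=1$. It also follows that **$q^*>0$ for $(u,v)\ne(2,2)$**, since then $\lambda_0>1$.

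The first bounds are $\alpha_1=\mathbb EH(J_u,J_v)$ and $\gamma_1=\mathbb E[1/J_u+1/J_v]$. As an example, take $u=v=3$.

- At $q=299/1323$ we have $y_+=3/4$. The probabilities of $J=1,2,3$ are $(1,3,3)/7$, and $\gamma_1=1$.
- At $q=95/338$ we have $y_+=2/3$. The probabilities are $(3,6,4)/13$, and $\alpha_1=1641/1690<1$.

Since $1-y_c=(1+\sqrt{21})/10$, we obtain

$$
0.226<q^*<0.282,\qquad q_c\approx0.353\qquad(u=v=3).\tag{16}
$$

### B. Density of states and spectral dimension

We return to finite $p$ and show that

$$
a_n\asymp\omega_n\equiv\begin{cases}
\lambda(q)^n&\text{(I)},\\ n+1&\text{(II)},\\ 1&\text{(III)},\\ 1/(n+1)&\text{(IV)}.
\end{cases}\tag{17}
$$

Suppose first that $(u,v)\ne(2,2)$, so that $\lambda_0>1$. Induction in Eq. (7) gives the deterministic bound $R_n\ge\kappa\equiv\min\{1,(1-1/\lambda_0)/p\}$.

For $q\le q^*$, Appendix B builds a flow from the fixed point $Y$ and proves

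$$
a_n\le C\sum_{j=0}^n\lambda^j.\tag{18}
$$

Together with $a_n\ge\bar a_n\ge\lambda^n$, this settles case (I).

In case (II) we need a matching lower bound. Drive a unit current through $G_n$. Let $I_c$ be the total current through a cell $c$, and $R_c$ the resistance of that cell. Its shortcut dissipates $p\,\xi_c(I_cR_c)^2\ge p\kappa^2\xi_cI_c^2$.

Lowering the resistance of a cell increases the current through it, so $\mathbb E[\xi_cI_c^2]\ge q\,\mathbb EI_c^2$. The currents of depth $j$, with those in the shortcuts above them, form a unit flow on $G_j$. Hence $\sum_{|c|=j}I_c^2\ge\bar R_j$. Summing the dissipation over all shortcuts gives

$$
a_n\ge pq\kappa^2\sum_{j<n}\bar a_j\ge pq\kappa^2\sum_{j<n}\lambda^j.\tag{19}
$$

At $q=q^*$ we have $\lambda=1$, and Eqs. (18) and (19) give $a_n\asymp n+1$.

In case (III), choose $m$ with $\bar a_m<1$ and use the optimal flow for $\bar R_m$ in the top $m$ levels. It meets at most $b^m$ shortcuts, each carrying at most unit current. Thus $a_{n+m}\le b^m/p+\bar a_ma_n$, so $a_n$ is bounded. Also $a_n\ge\kappa$.

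In case (IV), the inequality $1/(r+r')\le(1/r+1/r')/4$ gives $\mathbb E[1/R_{n+1}]\le pq+\mathbb E[1/R_n]$. Hence $a_n\ge1/(1+pqn)$. Concavity gives
$$a_{n+1}\le(1-q)a_n+\frac{q\,a_n}{1+pa_n}.$$
Therefore $a_n\le1$ and $1/a_{n+1}\ge1/a_n+pq/(1+p)$. This completes the proof of Eq. (17).

Put $T_m=b^m\omega_m$. Appendix D deduces from Eq. (17) that, for $m\ge1$,

$$
\mathbb E\tau_m^2\le CT_m^2,\qquad\mathbb P(\tau_m\ge T_m/C)\ge1/C.\tag{20}
$$

Let $m(\mu)$ be the least $m$ with $T_m\ge1/\mu$. The ratios $T_{m+1}/T_m$ lie between 2 and a constant, so $T_{m(\mu)}\asymp1/\mu$.

The lower bound in Eq. (5), taken at $m=m(\mu)+O(1)$, gives $\mathcal N(\mu)\ge b^{-m(\mu)}/C$. The upper bound and Markov's inequality give

$$
\mathcal N(\mu)\le C\mu^2\sum_{k<m(\mu)}b^k\omega_k^2+C\sum_{k\ge m(\mu)}b^{-k}\le Cb^{-m(\mu)}.
$$

Here we used $\omega_k\le(m-k+1)\,\omega_m$ for $k\le m$. Thus $\mathcal N(\mu)\asymp b^{-m(\mu)}$, which means that, as $\mu\to0$,

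$$
\mathcal N(\mu)\asymp\begin{cases}
\mu^{\ln b/\ln(b\lambda)}&\text{(I)},\\
\mu\ln(1/\mu)&\text{(II)},\\
\mu&\text{(III)},\\
\mu/\ln(1/\mu)&\text{(IV)}.
\end{cases}\tag{21}
$$

For $u=v=2$ and $q=0$ we have $R_n=1$, and the argument of case (III) applies. In all cases the spectral dimension is

$$
\boxed{\,d_s(q)=\frac{2\ln(u+v)}{\ln(u+v)+\ln\max\{1,\lambda(q)\}}\,}\tag{22}
$$

It is continuous on $[0,1]$ and strictly increasing on $[0,q^*]$.

Equation (10) gives $\lambda(q^*-\epsilon)\ge1+\epsilon/(1-q^*)$. Appendix B gives $\lambda(q^*-\epsilon)\le1+C\epsilon$ for small $\epsilon$. So $d_s$ has a corner at the transition:

$$
2-d_s(q)\asymp q^*-q\qquad(q\uparrow q^*).\tag{23}
$$

Equation (22) also holds when the shortcut weights are independent with an arbitrary common law on $[0,p]$, with $q=\mathbb P(W>0)$. To see this, note that no node meets more shortcuts than unit links. Thus $\mathcal M$ depends on the shortcut weights only up to a factor $1+p$, while $\mathcal E$ is increasing in them. By the min–max principle, $\mathcal N$ is bracketed, up to constant rescalings of $\mu$, by its values for the weights $\eta\mathbf 1\{W>\eta\}$ and $p\mathbf 1\{W>0\}$. Let $\eta\downarrow0$ and use the continuity of $d_s$.

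## IV. THE RETURN-TO-ORIGIN PROBABILITY

The eigenvalues below 1 contribute to Eq. (6) the amount

$$
Q(t)=\int_{[0,1]}(1-\mu)^t\,d\mathcal N(\mu)=t\int_0^1(1-\mu)^{t-1}\mathcal N(\mu)\,d\mu.
$$

Each function in Eq. (21) is a power of $\mu$ times a power of $\ln(1/\mu)$. The substitution $\mu=s/t$ therefore gives $Q(t)\asymp\mathcal N(1/t)$.

The eigenvalues near 2 are controlled by positivity. For odd $t$, the inequality $P_o(t)\ge0$ reads $\int_{(1,2]}(\mu-1)^t\,d\mathcal N\le Q(t)$. For even $t\ge2$, it follows that

$$
Q(t)\le P_o(t)\le Q(t)+Q(t-1).\tag{24}
$$

Hence $P_o(t)\asymp\mathcal N(1/t)$ at large even times. This proves Eq. (1), and $P_o(t)\asymp1/(t\ln t)$ in case (IV).

At odd times, $0\le P_o(t)\le Q(t)$. No general lower bound is possible there, since the network can be bipartite.

## V. SUMMARY AND DISCUSSION

We have determined the order of the RTO probability and of the integrated density of states for every weight and every occupation probability of the shortcuts. The endpoints $q=0$ and $q=1$ recover the exponents and the logarithmic correction of Ref. [4], now without linearizing the RG flow. Between them lies a line of fixed distributions with a continuously varying spectral dimension, which ends at a critical point with the law $t^{-1}\ln t$.

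Weakening the shortcuts and removing some of them have different effects. When every cell has a shortcut, all cell resistances are capped at $1/p$. When shortcuts are sparse, each can at most short-circuit its own cell, and the resistance of the other cells keeps growing. The value $d_s=2$ requires only that this growth be stopped. By Eq. (14), that happens before the shortcuts percolate. Dilution leaves the exponent of the shortcut-length distribution unchanged, so this exponent, which is used to classify networks in Ref. [14], does not by itself determine $d_s$.

We have no closed form for $\lambda(q)$ or $q^*$. Equation (15) instead determines $\lambda$ on $[0,q^*]$ with error $O(1/m)$ from the network of generation $m$. The amplitudes in Eq. (1), which may oscillate in $\ln t$, also remain to be found.

## APPENDIX A: EXISTENCE OF THE FIXED DISTRIBUTION

We use the resolvent construction of nonlinear Perron–Frobenius theory [15]. Fixed distributions for critical percolation on hierarchical lattices appear in Refs. [8,9].

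For $\sigma>\lambda$, let $Z_0=1$ and $Z_{k+1}=1+\Phi(Z_k)/\sigma$. By Thomson's principle,

$$
Z_k=\min\sum_{j=0}^k\sigma^{-j}\sum_{|c|=j}I_c^2,
$$

where the minimum is over unit flows on $G_k$. So $Z_k$ increases with $k$, and $Z_k\ge\sum_{j\le k}\sigma^{-j}\bar R_j$.

Choose $m$ with $\bar a_m<\sigma^m$. Using the optimal flow for $\bar R_m$ in the top $m$ levels gives

$$
\mathbb EZ_{k+m}\le\sum_{j<m}(b/\sigma)^j+\sigma^{-m}\bar a_m\,\mathbb EZ_k.
$$

Hence $Z_k$ has a limit $Z$ with finite mean. It satisfies $Z\overset d=1+\Phi(Z)/\sigma$ and $\mathbb EZ\ge\sum_j(\lambda/\sigma)^j=\sigma/(\sigma-\lambda)$.

Since $H(s,s')^2\le ss'/4$, every $X\ge0$ satisfies

$$
\mathbb E\,H(S_u[X],S_v[X])^2\le\frac{uv}4(\mathbb EX)^2.\tag{A1}
$$

Thus $Z/\mathbb EZ$ has a bounded second moment as $\sigma\downarrow\lambda>0$. Let $Y$ be a subsequential limit in distribution. It has mean 1 and a finite second moment. Since $H$ is continuous and $1/\mathbb EZ\to0$, it satisfies Eq. (13).

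## APPENDIX B: DERIVATION OF EQS. (18) AND (23)

Let $q\le q^*$, $y=y_+$ and $x=1-y$. Write $\theta=\theta(y)=F'(y)<1$ and $\theta_1=(1+\theta)/2$.

**The trial flow.** Attach independent copies $Y_c$ of $Y$ to the cells of depth $n$. Label the other cells recursively by $Y_c=\lambda^{-1}(1-\xi_c)H(S_u,S_v)$, where $S_u$ and $S_v$ are the sums of the labels along the two chains of $c$. At each depth the labels are independent copies of $Y$. Call $c$ *null* if $Y_c=0$.

Give the whole network the current $I=1$. A non-null cell divides its current between its chains in inverse proportion to $S_u$ and $S_v$. A null cell passes nothing to its children. Induction gives

$$
\mathbb E\sum_{|c|=j}I_c^2Y_c=\lambda^j.\tag{B1}
$$

Let $I_c(r)$ be the current in $c$ when $Y_c$ is replaced by $r$ and the labels above it are recomputed. We claim that

$$
I_c(r)=\frac{A_c}{1+B_cr}\quad(r>0),\qquad I_c(0)\le A_c,
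$$

where $A_c,B_c\ge0$ depend only on variables outside $c$. At depth 0 this holds with $A=1$ and $B=0$.

For a child $d$ of $c$, let $\Sigma$ be the sum of the other labels in its chain, and $S$ the sum of the labels in the opposite chain. If $\xi_c=1$ or $S=0$, then $I_d\equiv0$, and we take $A_d=B_d=0$. Otherwise $I_d(r)=0$ when $\Sigma+r=0$, and for $\Sigma+r>0$

$$
I_d(r)=\frac{A_cS}{S+(\Sigma+r)(1+B_cS/\lambda)}.
$$

This proves the claim. It also shows that $A_d\le A_c$ and $B_d\le1/\Sigma$.

Put $\psi_j=\mathbb E\sum_{|c|=j}A_c^2$. Consider the mean number of children of $c$ with $\xi_c=0$, $S>0$ and $\Sigma<\delta$. As $\delta\downarrow0$ it tends to

$$
(1-q)\left[ux^{u-1}(1-x^v)+vx^{v-1}(1-x^u)\right]=\theta.\tag{B2}
$$

Fix $\delta$ so that this mean is at most $\theta_1$. These conditions are independent of $A_c$, so such children contribute at most $\theta_1\psi_j$ to $\psi_{j+1}$.

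For a child with $\Sigma\ge\delta$, averaging over $Y_d$ alone gives

$$
\mathbb E[I_d^2Y_d\mid\text{outside }d]\ge A_d^2\,\mathbb E\!\left[Y(1+Y/\delta)^{-2}\right].
$$

By Eq. (B1), such children contribute at most $C\lambda^{j+1}$. Hence $\psi_{j+1}\le\theta_1\psi_j+C\lambda^{j+1}$. Since $\theta_1<1\le\lambda$,

$$
\psi_j\le C\lambda^j.\tag{B3}
$$

**The cost of null cells.** Equation (18) is immediate for $q=0$, so let $q>0$. To obtain Eq. (23) at the same time, keep each shortcut with $\xi_c=1$ independently with probability $1-\epsilon/q$, where $\epsilon\ge0$ is small. The labels are unchanged. For the rest of this appendix, $R_n$ and $a_n$ refer to this thinned network, whose occupation probability is $q-\epsilon$.

Follow the trial flow until it enters a null cell or a link of depth $n$. Continue it optimally inside each null cell. Define $\beta_0=1$ and $\beta_k=\mathbb E[R_k\mathbf 1\{Y=0\}]$ for $k\ge1$, where $Y$ is the label of the same cell. Since $I_c\le A_c$, and $A_c$ is independent of the interior of $c$, Thomson's principle and Eq. (B3) give

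$$
a_n\le C\sum_{j=0}^n\lambda^j\beta_{n-j}.\tag{B4}
$$

A copy of $G_{k+1}$ is null in one of four ways. We bound their contributions to $\beta_{k+1}$ in turn.

1. Its shortcut is present and kept. The contribution is at most $1/p$.
2. Its shortcut is present but deleted. By concavity, the contribution is at most $\epsilon\lambda_0a_k$.
3. $\xi=0$ and exactly one chain consists entirely of null cells. We bound the resistance by that of this chain. By Eq. (B2), the contribution is at most $\theta\beta_k$.
4. $\xi=0$ and all children are null. For any $M$, we use the $v$-chain if all its cells have resistance at most $M$, and the $u$-chain otherwise. The contribution is at most $vM+uv\,\beta_k\,\mathbb P(R_k>M,\,Y=0)$.

Take $M=b^m\max\{1,1/p\}$. For $k<m$ we have $R_k\le M$ always. For $k\ge m$, suppose that kept shortcuts of the top $m$ levels connect the poles. Then $Y=0$ and $R_k\le M$. Therefore

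$$
\mathbb P(R_k>M,\,Y=0)\le F_{q-\epsilon}^m(1)-y,
$$

where the subscript gives the occupation probability in Eq. (11).

Since $F_q^m(1)\to y$, we can fix $m$ so that this bound is at most $(1-\theta)/(2uv)$ for all sufficiently small $\epsilon$. Then, with $C$ independent of $\epsilon$,

$$
\beta_{k+1}\le C+\theta_1\beta_k+\epsilon\lambda_0a_k.\tag{B5}
$$

For $\epsilon=0$, the $\beta_k$ are bounded, and Eq. (B4) becomes Eq. (18).

For $\epsilon>0$, take $0<z<1/\lambda$ and set $\mathcal A=\sum_{k\le n}a_kz^k$ and $\mathcal B=\sum_{k\le n}\beta_kz^k$. Equations (B4) and (B5) give

$$
\mathcal A\le\frac{C\mathcal B}{1-\lambda z},\qquad(1-\theta_1)\mathcal B\le\frac C{1-z}+\epsilon\lambda_0\mathcal A.
$$

So there is a constant $C_1$ such that $\mathcal A$ is bounded in $n$ whenever $1-\lambda z>C_1\epsilon$. Since $a_k\ge\lambda(q-\epsilon)^k$, we conclude that $\lambda(q-\epsilon)\le\lambda(q)/(1-C_1\epsilon)$. Taking $q=q^*$ gives the bound used in Eq. (23).

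## APPENDIX C: DERIVATION OF EQ. (15)

Let $q<q_c$ and $y=y_+$. In the network defining $U_{n+m}$, condition on the shortcuts of the top $m$ levels and on which cells of depth $m$ have zero resistance. Because $F(y)=y$, this pattern has the same law as in the network defining $U_m$. The remaining cells have mean conductance $\gamma_n$.

Dirichlet's principle then gives $\gamma_{n+m}\le\gamma_n\gamma_m$. Since $\bar a_n\ge\mathbb EU_n\ge y/\gamma_n$, it follows that $\lambda\ge\gamma_m^{-1/m}$.

Now let $q\le q^*$, and use the labels of Appendix B with $n=m$. Realize $U_m$ by giving each cell of depth $m$ the resistance $\mathbf 1\{Y_c>0\}$. With resistances $Y_c$ instead, the network has mean resistance $\lambda^m$. Jensen's inequality, conditional on the shortcuts and the null cells, gives $\lambda^m\le\mathbb EU_m/y=\alpha_m$. The trial flow crosses null cells at no cost, so $y\alpha_m\le\psi_m\le C\lambda^m$.

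It remains to prove $\gamma_m\le C\lambda^{-m}$. Let $X$ be $Y$ conditioned to be positive. We first show that $\mathbb E[1/X]<\infty$.

By Eq. (13), $1/X\overset d=\lambda(1/S+1/S')$, where $S$ and $S'$ are sums of $J_u$ and $J_v$ copies of $X$. Put $g=\mathbb E\min\{1/X,M\}$. A sum with one term has $\mathbb E\min\{1/S,M\}=g$. A sum with at least two terms has $\mathbb E\min\{1/S,M\}\le1/\delta+\mathbb P(X<\delta)\,g$. Since $\lambda\ge1$,

$$
g\le\lambda\left[\theta+2\,\mathbb P(X<\delta)\right]g+2\lambda/\delta.
$$

By Eq. (14), the coefficient of $g$ on the right is below 1 for small $\delta$. Letting $M\to\infty$ proves that $\mathbb E[1/X]<\infty$.

Next we build a trial potential. Give the whole network the voltage drop $V=1$ if it is non-null, and $V=0$ otherwise. A non-null cell distributes its drop along each chain in proportion to the labels. All children of a null cell receive zero drop. Induction gives

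$$
\mathbb E\sum_{|c|=m,\ Y_c>0}V_c^2/Y_c=\lambda^{-m}\,y\,\mathbb E[1/X].\tag{C1}
$$

Every null cell, and hence every shortcut, has zero drop. Dirichlet's principle therefore gives $y\gamma_m\le\mathbb E\sum_{|c|=m}V_c^2$.

As before, consider $V_c(r)$ for a replaced label $r>0$. We claim that $V_c(r)$ is nondecreasing and $V_c(r)/r$ is nonincreasing. For a child $d$ of $c$, either $V_d\equiv0$ or

$$
V_d(r)=V_c(Y_c)\,\frac r{r+\Sigma},\qquad\frac{V_d(r)}r=\frac{V_c(Y_c)}{Y_c}\,\frac S{\lambda(r+\Sigma+S)}.
$$

Here $Y_c=H(r+\Sigma,S)/\lambda$ increases with $r$, so the claim follows by induction.

Consequently $\min\{1,r\}V_c(1)\le V_c(r)\le\max\{1,r\}V_c(1)$. Averaging over $Y_c$ alone gives

$$
\mathbb EV_c^2\le\frac{\mathbb E\max\{1,X\}^2}{\mathbb E\min\{X,1/X\}}\ \mathbb E\!\left[V_c^2/Y_c\,;\,Y_c>0\right].
$$

Summing over $c$ and using Eq. (C1) proves $\gamma_m\le C\lambda^{-m}$.

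## APPENDIX D: RELAXATION TIME OF A CELL

We prove Eq. (20), writing $\|X\|=(\mathbb EX^2)^{1/2}$. Equations (A1) and (17) give $\|R_n\|\le C\omega_n$.

For the upper bound, let $f$ vanish at the poles of $G_n$. Write $f=h+g$, where $h$ agrees with $f$ at the poles of the children and is harmonic elsewhere. Then $\mathcal E(f)=\mathcal E(h)+\mathcal E(g)$.

If $\Delta_c$ is the drop of $h$ across the child $c$, then $\mathcal E(h)=\sum_c\Delta_c^2/R_c$. The maximum principle and the Cauchy–Schwarz inequality give $\max h^2\le\mathcal E(h)\sum_cR_c$. Also $\mathcal M(g)\le\mathcal E(g)\max_c\tau_c$, where $\tau_c$ is the relaxation time of $c$. The triangle inequality for $\mathcal M^{1/2}$, followed by Cauchy–Schwarz, yields

$$
\tau_n\le2(1+p)\,b^n\sum_{|c|=1}R_c+\max_{|c|=1}\tau_c.
$$

Hence $\|\tau_n\|\le CT_n+\sqrt b\,\|\tau_{n-1}\|$. Iterating, and using $\omega_k\le(n-k+1)\omega_n$, gives $\|\tau_n\|\le CT_n$.

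For the lower bound, choose a node of $G_{n+1}$ that joins two consecutive children $c,c'$ of one chain. Let $f$ equal 1 there, vanish at all other poles of children, and be harmonic elsewhere. Then $\mathcal E(f)=1/R_c+1/R_{c'}$.

The Paley–Zygmund inequality gives

$$
\mathbb P(R_n\ge a_n/2)\ge\frac{a_n^2}{4\|R_n\|^2}\ge\pi_0
$$

for a constant $\pi_0>0$.

Restricted to $c$, the form $\mathcal M$ satisfies $\mathcal M_c(f)+\mathcal M_c(1-f)\ge\mathcal M_c(1)/2\ge b^n$. Reflecting $c$ so as to exchange its poles preserves its law and its resistance, and exchanges these two terms.

So with probability at least $\pi_0^2/2$, we have both $R_c,R_{c'}\ge a_n/2$ and $\mathcal M(f)\ge b^n/2$. On this event $\tau_{n+1}\ge b^na_n/8\ge T_{n+1}/C$, which completes the proof.
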